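# Exact Low-Noise Power-Estimation Trade-off of the Vector-valued Witsenhausen Counterexample with Causal Decoder

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the vector-valued Witsenhausen counterexample with a non-causal encoder and a causal decoder, Le Treust and Oechtering expressed the optimal power-estimation trade-off as an optimization over two auxiliary random variables and left its solution open. We solve it in the low-noise regime. Let $P$ be the power and $N$ the noise variance. For a large state variance, the optimal estimation cost is twice the error of a two-point constellation of amplitude $\sqrt{\pi eP/2}$, up to a relative error that is exponentially small in $P/N$. It is therefore asymptotic to $\pi\sqrt{eNP}\,e^{-\pi eP/(4N)}$. This value is attained with a Gaussian control, the interim state as first auxiliary variable, and its remainder modulo $\sqrt{2\pi eP}$ as second. Both the Gaussian law and the spacing are necessary. Block coding saves exactly the factor $\pi e/6$ in power over the best memoryless strategy. At every power below the state variance, the error exponent reduces to a noiseless convex problem. For symbols in $\mathbb R^m$, the high-resolution exponent is an explicit function of the optimal sphere-packing density in dimension $m$.

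## I. Introduction

Witsenhausen [2] showed that linear strategies can be suboptimal when one controller communicates with another through the state that it controls. Quantization strategies can beat linear ones by an unbounded factor [3], and lattice strategies are within a constant factor of the optimum in every dimension [4]. Recent work on the scalar problem identifies when affine strategies are optimal [5], rules out closed forms for the other optimal controllers [6], and gives computer-assisted global bounds [7].

Grover and Sahai [8] introduced a version in which both controllers act on long sequences. When both are non-causal, the optimal trade-off is achieved by linear cancellation combined with dirty-paper coding [8]–[10]. The estimation cost then vanishes as soon as the power reaches the noise variance.

A controller usually cannot wait for the end of a block. Building on the theory of coordination through actions [11]–[14], Le Treust and Oechtering [1] characterized the trade-off with a causal decoder by a single-letter formula with two auxiliary variables $W_1,W_2$. They evaluated it for Gaussian auxiliaries and showed numerically that taking $W_2$ to be the sign of the interim state can do better. The optimal choice was left open, as was the gain over the best memoryless strategy. Later work treats causal encoders [15], [16] and low-power strategies [17].

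In this work, we answer these questions when the noise is small compared with the power. We obtain the optimal estimation cost with its prefactor, identify the optimal auxiliary variables, and prove that their form is forced. We also show that the problem in $\mathbb R^m$ contains the sphere-packing problem. The converses hold for all block lengths and all designs. We do not determine the trade-off at moderate values of $P/N$.

Several ingredients are classical. The noiseless information constraint in Definition 2 goes back to Gossner, Hernández and Neyman [11]. Our scheme is a random-coding relative of trellis-coded quantization [18] and of modulo-lattice precoding, where the shaping gain $\pi e/6$ also appears [19]. The role of minimum distance in the estimation error of a fixed constellation is known [20]. For scalar inputs, the trade-off between mutual information and estimation error was determined up to a doubly logarithmic gap in [21]. Our main new step is a converse. It extracts a packing from an arbitrary causal decoder and then balances the gaps of that packing against its entropy, with exponentially small loss.

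Section II gives the model, Section III the results, and Section IV the schemes and comparisons. Section V concludes. The proofs are in Appendices A–D.

## II. System Model

Logarithms are natural. We write $\gamma_v$ for the density of $\mathcal N(0,v)$, and $\phi=\gamma_1$. The states $X_{0,t}\sim\mathcal N(0,Q\mathbb I_m)$ and the noises $Z_t\sim\mathcal N(0,N\mathbb I_m)$ are all independent. The interim state and the observation are

$$X_{1,t}=X_{0,t}+U_{1,t},\qquad Y_t=X_{1,t}+Z_t .$$

The model of [1] is $m=1$. A larger $m$ describes a vector plant, or a scalar plant whose decoder releases its estimates in groups of $m$.

**Definition 1.** A control design of length $n$ consists of a possibly randomized encoder $U_1^n=f(X_0^n)$ and decoders $U_{2,t}=g_t(Y^t)$. Its power and estimation costs are

$$\frac1{mn}\sum_{t=1}^n\mathbb E|U_{1,t}|^2\qquad\text{and}\qquad\frac1{mn}\sum_{t=1}^n\mathbb E|X_{1,t}-U_{2,t}|^2 .$$

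The infimum of the estimation cost, over all $n$ and all designs of power at most $P$, is denoted by $\mathsf{MMSE}_m(P)$.

This function is convex by concatenation of designs, and hence continuous for $P>0$. Unused power can be spent on a known offset. Thus $\mathsf{MMSE}=\mathsf{MMSE}_1$ is the function studied in [1]. It is shown there to be the infimum of $\mathbb E(X_1-\mathbb E[X_1|W_2,Y])^2$ subject to $\mathbb EU_1^2=P$ and

$$I(W_1;Y|W_2)\ge I(W_1,W_2;X_0). \tag{1}$$

The estimation error of two equiprobable points $\pm a$ is

$$\mathsf{MMSE}_{\mathsf{two}}(a)=a^2e^{-a^2/(2N)}\int\frac{\phi(u)}{\cosh(au/\sqrt N)}\,du .$$

A set is *$\Delta$-separated* if its distinct points are at distance at least $\Delta$. Let $M(K)$ be the largest size of a $1$-separated subset of a cube of side $K$ in $\mathbb R^m$. The optimal center density $\delta_m$ of sphere packings satisfies $2^m\delta_m=\lim_{K\to\infty}M(K)/K^m$.

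**Definition 2.** A *$\Delta$-pair* $(W,A)$ is jointly distributed with one state symbol $X_0$. The variable $W$ takes finitely many values, $\mathbb E|A|^2<\infty$, and $A\in\mathcal A_W$, where each *constellation* $\mathcal A_w\subset\mathbb R^m$ is $\Delta$-separated. The *power* and the *margin* of the pair are

$$\tfrac1m\mathbb E|A-X_0|^2\qquad\text{and}\qquad H(A|W)-I(X_0;A,W).$$

Let $\Delta^\star(P)$ be the supremum of those $\Delta$ for which some $\Delta$-pair has power less than $P$ and nonnegative margin.

Merging values of $W$ that have the same constellation does not lower the margin. After this merging, the power is linear and the margin is concave in the law of $(\mathcal A_W,A)$ given $X_0$. Minimizing the power for a given $\Delta$ is therefore a convex problem, and it does not involve the noise.

## III. Coding Results

We begin with the model of [1].

**Theorem 3.** Let $m=1$. There are absolute constants $c,C>0$ such that, whenever $P\ge CN$ and $Q\ge CP$,

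$$\exp\Big(-Ce^{-cP/N}-C\,\frac PN\sqrt{\frac PQ}\Big)\ \le\ \frac{\mathsf{MMSE}(P)}{2\,\mathsf{MMSE}_{\mathsf{two}}\big(\sqrt{\pi eP/2}\big)}\ \le\ 1+Ce^{-cP/N}.$$

The upper bound holds for every $Q$. In particular, as $P/N\to\infty$ and $QN^2/P^3\to\infty$,

$$\mathsf{MMSE}(P)\sim\pi\sqrt{eNP}\;e^{-\pi eP/(4N)} .$$

The next result describes every design that attains the optimal exponent. Single-letter variables refer to a uniformly chosen time $J$.

**Theorem 4.** Let $m=1$, $P/N\to\infty$ and $Q/P\to\infty$. Consider designs of power at most $P$ whose estimation cost $S$ satisfies $\log(N/S)\ge(1-o(1))\pi eP/(4N)$. Then there are a function $W$ of $(J,Y^{J-1})$, constellations $\mathcal A_W$, and a point $A\in\mathcal A_W$ such that:

1. $\mathbb E(A-X_1)^2/N\to0$;
2. the two gaps of $\mathcal A_W$ adjacent to $A$, divided by $\sqrt{2\pi eP}$, tend to $1$ in probability;
3. the conditional relative entropy of $A-X_0$ given $(A,W)$, with respect to $\mathcal N(0,P)$, tends to $0$.

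When $P$ is comparable to $Q$, the choice $W_1=X_1$, with $W_2$ indexing a constellation, still gives the optimal exponent.

**Theorem 5.** Fix $m$ and $0<P<Q$. Then

$$\frac{\Delta^\star(P)^2}{8}\le\liminf_{N\to0}N\log\frac{N}{\mathsf{MMSE}_m(P)}\le\limsup_{N\to0}N\log\frac{N}{\mathsf{MMSE}_m(P)}\le\frac{\Delta^\star(P^+)^2}{8}.$$

The two ends agree for all but countably many $P$. Moreover, $8\pi e\,\delta_m^{2/m}P\le\Delta^\star(P)^2<\infty$. If $m=1$ and $P<Q/16$, then

$$2\pi eP\le\Delta^\star(P)^2\le(1+2\cdot10^{-4})\,2\pi eP .$$

**Theorem 6.** Fix $m$. As $P/N\to\infty$ and $Q/P\to\infty$,

$$\frac NP\log\frac N{\mathsf{MMSE}_m(P)}\longrightarrow\pi e\,\delta_m^{2/m}.$$

**Remark 7.** The known optimal packings [22]–[25] give the following limits in Theorem 6.

| $m$ | $1$ | $2$ | $3$ | $8$ | $24$ |
|---|---|---|---|---|---|
| Limit | $\pi e/4$ | $\pi e/(2\sqrt3)$ | $\pi e/2^{5/3}$ | $\pi e/2$ | $\pi e$ |

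Evaluating the limit in any other dimension is equivalent to finding the optimal packing density there.

## IV. Control Schemes of Particular Interest

### A. Gaussian control and a modular auxiliary variable $W_2$

For $m=1$, the asymptotically optimal choice in (1) is

$$U_1\sim\mathcal N(0,P)\text{ independent of }X_0,\qquad W_1=X_1,\qquad W_2=X_1\bmod\Delta, \tag{2}$$

with $\Delta$ just below $\sqrt{2\pi eP}$. The decoder learns from past observations which coset of $\Delta\mathbb Z$ contains the current interim state. The encoder uses the points within the current cosets to announce the cosets of the next block.

The following proposition discretizes (2) and extends it to arbitrary packings.

**Proposition 8.** For all $P,\Delta,\varepsilon>0$, there is a $\Delta$-pair with power less than $P$ and margin at least

$$\frac m2\log\frac{8\pi e\,\delta_m^{2/m}P}{\Delta^2}-\varepsilon .$$

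For $m=1$, its constellations can be taken to be cosets of $\Delta\mathbb Z$.

The achievability proofs use only that the state is i.i.d. with finite variance. Theorem 3 therefore also gives the worst case over all such states.

### B. Causal encoders and memoryless strategies

For $m=1$, let $\mathsf{MMSE}_{\mathsf c}(P)$ be the optimal cost when $U_{1,t}$ depends only on $X_0^t$ and private randomness. This class contains all scalar Witsenhausen strategies and time sharing between them. We record its exponent for comparison. It is that of the quantizers of [3], [4].

**Proposition 9.** As $P/N\to\infty$ and $Q/P\to\infty$, $\ \dfrac NP\log\dfrac N{\mathsf{MMSE}_{\mathsf c}(P)}\to\dfrac32$.

### C. Discussion

Suppose that $N\ll P\ll Q$. The best Gaussian auxiliaries of [1] give the cost $N(Q-N-P)/Q$, which is close to $N$. The best memoryless strategy has exponent $3/2$, whereas the optimum is $\pi e/4\approx2.135$. Block coding with a causal decoder thus beats every memoryless strategy by an exponentially large factor in estimation cost. In terms of power, the saving is $\pi e/6$, or $1.53$ dB.

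Theorem 3 also gives Witsenhausen's weighted cost.

**Corollary 10.** Let $m=N=1$ and $\ell=\log(1/k^2)$. As $k\to0$ and $Q/\ell^3\to\infty$,

$$\inf_P\big(k^2P+\mathsf{MMSE}(P)\big)=\frac{4k^2}{\pi e}\Big(\ell+\frac12\log\frac{\pi^3\ell}{4}+2+o(1)\Big).$$

## V. Conclusion

At low noise, the two roles of the control separate. The current interim state must lie in a packing that the decoder already knows, and the entropy of the point in that packing pays for describing the later packings. This yields the optimal cost and auxiliary variables for $m=1$, and a reduction to sphere packing for every $m$. The exact trade-off at moderate $P/N$ remains open.

## Appendix A: Preliminaries

By scaling, we take $N=1$, except in the proof of Theorem 5. The positive constants $c,C$ may change from line to line. They depend only on $m$ and on the parameter $\theta$ of Lemma 16. Put $\Delta_0=\sqrt{2\pi eP}$ and

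$$F(d)=d^2\int\frac{\phi(y)\phi(y-d)}{\phi(y)+\phi(y-d)}\,dy=d^2e^{-d^2/8}\int\frac{\phi(u)\,du}{2\cosh(du/2)}=2\,\mathsf{MMSE}_{\mathsf{two}}(d/2).$$

The denominator in Theorem 3 is $F(\Delta_0)$.

**Lemma 11.**

(a) $F(d)\ge c\,d^2(1+d)^{-1}e^{-d^2/8}$, and $F(d)\sim\sqrt{\pi/2}\,d\,e^{-d^2/8}$ as $d\to\infty$.

(b) For $d=e^t\ge1$, the function $\psi(t)=\log F(e^t)$ satisfies $\psi'=-d^2/4+O(1)$ and $\psi''=-d^2/2+O(1)$. Hence $F(e^t)$ is decreasing and convex for large $t$.

(c) For any measurable $g:\mathbb R^m\to\mathbb R^m$, the risk $r(x)=\mathbb E|g(x+Z)-x|^2$ satisfies $r(x)+r(x')\ge F(|x-x'|)$.

*Proof.* For the lower bound in (a), restrict the integral to $|u|\le1/(1+d)$. Next, write $F(d)=d\,e^{-d^2/8}\kappa(d)$ with

$$\kappa(d)=\int\frac{\phi(v/d)}{2\cosh(v/2)}\,dv .$$

The function $\kappa$ increases to $\sqrt{\pi/2}$. Its first two derivatives in $\log d$ are bounded for $d\ge1$, because $1/\cosh$ has finite moments. This proves (a) and (b).

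For (c), use

$$u|g-x|^2+v|g-x'|^2\ge\frac{uv}{u+v}|x-x'|^2\qquad(u,v>0), \tag{3}$$

with $u,v$ the densities of $x+Z$ and $x'+Z$, and integrate. ∎

**Lemma 12.** Let $\mathcal A$ be $\Delta$-separated.

(a) If $\Delta\ge1$, $a\in\mathcal A$ and $y\in\mathbb R^m$, then

$$\sum_{a'\ne a}(1+|a-a'|^2)e^{-|a-a'|^2/8}\le C\Delta^2e^{-\Delta^2/8},\qquad\sum_{a'\in\mathcal A}e^{-|a'-y|^2}\le1+Ce^{-\Delta^2/4}.$$

(b) If $m=1$, then $\sum_{a\in\mathcal A}\gamma_v(a)\le\vartheta(v/\Delta^2)/\Delta$, where $\vartheta(u)=\sum_{k\in\mathbb Z}e^{-2\pi^2k^2u}$.

*Proof.* A ball of radius $j\Delta$ contains at most $(2j+1)^m$ points of $\mathcal A$. At most one point is closer than $\Delta/2$ to $y$. Summing over shells gives (a).

For (b), if some point lies in $[-\Delta/2,\Delta/2]$, slide the others towards it until all gaps equal $\Delta$. Otherwise, slide the points on the two sides towards $\pm\Delta/2$ in the same way. No term decreases, so the sum is at most a sum over a coset $u+\Delta\mathbb Z$. By Poisson summation, that sum equals $\Delta^{-1}\sum_ke^{-2\pi^2k^2v/\Delta^2}\cos(2\pi ku/\Delta)$. ∎

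We also use *mixing*. If one of two $\Delta$-pairs is selected by an independent flag that is appended to $W$, then the powers and the margins average. Two equiprobable points at distance $\Delta$, independent of $X_0$, have margin $\log2$. Hence an $o(1)$ deficit in the margin can be repaired, and the margin made positive, at a power cost $o(1)$ when $Q$ and $\Delta$ are fixed.

## Appendix B: Achievability Proofs

### A. From pairs to control designs

We use the finite-alphabet coding theorem underlying [1], with $W_1$ equal to the channel input.

**Theorem 13** ([13, Theorem 4]; see also [14])**.** Let all alphabets be finite. Let $V$ be an i.i.d. source and $\mathcal P_{\bar Y|A}$ a memoryless channel. Suppose that the law $\mathcal P_V\mathcal Q_{AW|V}\mathcal P_{\bar Y|A}\mathcal Q_{\hat A|W\bar Y}$ satisfies $I(A;\bar Y|W)>I(V;A,W)$. Then there are encoders $A^n=f(V^n)$ and decoders $\hat A_t=g_t(\bar Y^t)$ for which the empirical law of $(V,A,\bar Y,\hat A)$ converges in probability to the corresponding marginal.

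**Lemma 14.** There is $C_1=C_1(m)$ with the following property. If $\Delta\ge1$ and some $\Delta$-pair has power less than $P$ and margin greater than $C_1\Delta^2e^{-\Delta^2/8}$, then

$$\mathsf{MMSE}_m(P)\le C_1\Delta^2e^{-\Delta^2/8}.$$

If moreover $m=1$ and the constellations are cosets of $\Delta\mathbb Z$, then $\mathsf{MMSE}(P)\le\sum_{j\ge1}F(j\Delta)$.

*Proof.* Let $Y=A+Z$. Let $q(a|w,y)$ be the probability on $\mathcal A_w$ proportional to $e^{-|y-a|^2/2}$, and let $g_w(y)$ be its mean.

Given $(W,A)=(w,a)$, the ratio $\lambda_{a'}=q(a'|w,Y)/q(a|w,Y)$ satisfies $\mathbb E\sqrt{\lambda_{a'}}=e^{-|a-a'|^2/8}$. Also,

$$-\log q(a|w,Y)\le2\sum_{a'\ne a}\sqrt{\lambda_{a'}},\qquad|g_w(Y)-a|^2\le\sum_{a'\ne a}|a-a'|^2\sqrt{\lambda_{a'}} .$$

By Lemma 12(a), both $H(A|W,Y)$ and the risk of $g_w$ at each point of $\mathcal A_w$ are at most $C_1\Delta^2e^{-\Delta^2/8}$. These bounds hold for every law of $A$ on the constellations.

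For the constellation $\Delta\mathbb Z$, put $\phi_i(y)=\phi(y-i\Delta)$. By periodicity, the risk at every lattice point is

$$\int_0^\Delta\sum_i\phi_i\,(g-i\Delta)^2\,dy=\int_0^\Delta\frac{\sum_{i<l}\phi_i\phi_l\,(l-i)^2\Delta^2}{\sum_i\phi_i}\,dy\le\sum_{j\ge1}F(j\Delta). \tag{4}$$

The same holds for each coset.

It remains to pass to finite alphabets. On $\{|A|>R\}$, replace $(W,A)$ by $(*,0)$, with $\mathcal A_*=\{0\}$. This does not increase $I(X_0;A,W)$. As $R\to\infty$, the power and the finite entropy $H(A|W)$ converge to their original values. So for large $R$, the power is still less than $P$ and

$$I(A;Y|W)=H(A|W)-H(A|W,Y)>I(X_0;A,W).$$

Quantize $Y$ to a finite variable $\bar Y$. By martingale convergence, a fine quantizer preserves this strict inequality, and $\hat A=\mathbb E[A|W,\bar Y]$ has an error arbitrarily close to that of $\mathbb E[A|W,Y]$. Quantize $X_0$ to the centroid $V$ of its cell in a fine finite partition. Then $I(V;A,W)\le I(X_0;A,W)$.

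Apply Theorem 13, and set $U_{1,t}=A_t-X_{0,t}$ and $U_{2,t}=\hat A_t$. The encoder sees the state only through $V^n$, so

$$\mathbb E|U_{1,t}|^2=\mathbb E|A_t-V_t|^2+\mathbb E|V-X_0|^2 .$$

Time averages of bounded functions of $(V,A,\hat A)$ converge in expectation. Fine quantizers therefore give power below $P$ and the stated estimation costs, up to an arbitrarily small error. ∎

### B. Proof of Proposition 8

Fix a density $\varrho<(2/\Delta)^m\delta_m$. Take a near-optimal configuration in a large cube, with separation slightly above $\Delta$. Repeat it periodically with a buffer between the cubes, and round it to a fine grid. This gives a $\Delta$-separated set $\mathcal B\subset\eta\mathbb Z^m$ with period $K\eta$ in each coordinate and density $\varrho'\ge\varrho$, where $\eta$ is as small as we wish. For $m=1$, take $\mathcal B=\Delta\mathbb Z$ and $\eta=\Delta/K$.

Let $G\sim\mathcal N(0,P'\mathbb I_m)$ be independent of $X_0$, with $P'<P$. Let $A$ be the grid point nearest to $X_0+G$. Let $B$ be independent and uniform on the $\varrho'(K\eta)^m$ points of $\mathcal B$ in one period, and put $W=A-B\bmod K\eta$.

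Then $A\in W+\mathcal B$, and the power is at most $(\sqrt{P'}+\eta/2)^2$. Since $X_0-A-W$ is a Markov chain, the margin equals $H(A|X_0)-I(A;W)$. Finally,

$$H(A|X_0)\ge h(G)-m\log\eta,\qquad I(A;W)\le\log K^m-\log\big(\varrho'(K\eta)^m\big).$$

The margin is thus at least $\frac m2\log(2\pi eP')+\log\varrho$. Choose $P'$ and $\varrho$ close to their limits, and then $\eta$ small. ∎

### C. Achievability in Theorems 3, 5 and 6

*Theorem 3.* Take $\Delta=\Delta_0\exp(-e^{-P})$. Proposition 8 gives a margin of at least $e^{-P}/2$. For large $P$, this exceeds $C_1\Delta^2e^{-\Delta^2/8}=O(Pe^{-2P})$. Lemmas 14 and 11 give

$$\mathsf{MMSE}(P)\le\sum_{j\ge1}F(j\Delta)\le(1+Ce^{-cP})F(\Delta_0).$$

*Theorem 5.* For $\Delta<\Delta^\star(P)$, mixing gives a $\Delta$-pair with power less than $P$ and positive margin. Division by $\sqrt N$ preserves the margin, so Lemma 14 applies for small $N$. It gives $\mathsf{MMSE}_m(P)\le C_1\Delta^2e^{-\Delta^2/(8N)}$. The lower bound on $\Delta^\star(P)$ follows from Proposition 8.

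*Theorem 6.* Take $\Delta^2=(1-\theta)8\pi e\,\delta_m^{2/m}P$. Proposition 8 gives a fixed positive margin. Apply Lemma 14 as $P\to\infty$, and then let $\theta\to0$. ∎

## Appendix C: Converse Proofs

### A. From control designs to pairs

**Lemma 15.** Consider a design of power at most $P$ and estimation cost less than $S$. Let $X_0,X_1,Y,Z$ be its symbols at a uniform time $J$. There are a finite-valued function $W$ of $(J,Y^{J-1})$ and estimators $g_w$ such that $Z$ is independent of $(W,X_0,X_1)$ and

$$\mathbb E|X_1-g_W(Y)|^2\le mS,\qquad I(X_0;W,Y)\le I(X_1;Y|W). \tag{5}$$

*Proof.* Independence of the states gives

$$\sum_tI(X_{0,t};Y^t)\le I(X_0^n;Y^n)\le I(X_1^n;Y^n)=\sum_t\big(h(Y_t|Y^{t-1})-h(Z_t)\big).$$

This proves the information inequality for $W=(J,Y^{J-1})$. Quantizing $W$ does not increase its left side and does not decrease its right side $h(Y|W)-h(Z)$. For a sufficiently fine quantizer, $g_W(Y)=\mathbb E[X_1|W,Y]$ satisfies the first inequality by martingale convergence. ∎

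**Lemma 16 (rounding).** Fix $0<\theta\le1/4$, and let $D$ be large enough, depending only on $m$ and $\theta$. Put

$$\Delta=\sqrt{1-\theta}\,D,\qquad\zeta=e^{-\theta D^2/16}.$$

If $mS\le e^{-D^2/8}$ in Lemma 15, then there are maximal $\Delta$-separated sets $\mathcal A_w$, a point $A\in\mathcal A_W$ and an event $\Gamma$, both determined by $(W,X_1)$, such that

$$\mathbb P(\Gamma^c)\le\zeta,\qquad|A-X_1|\le\zeta\text{ on }\Gamma,\qquad\mathbb E|A-X_1|^2\le\zeta,$$

and

$$I(X_0;A,W)\le H(A|W)+\zeta. \tag{6}$$

*Proof.* Call $x$ *good for $w$* if $\mathbb E|g_w(x+Z)-x|^2\le e^{-\Delta^2/8}$. Let $\Gamma$ be the event that $X_1$ is good for $W$. Markov's inequality gives $\mathbb P(\Gamma^c)\le\zeta^2$.

By Lemma 11(c), two points that are good for the same $w$ are at a distance $d$ with $F(d)\le2e^{-\Delta^2/8}$. If $1\le d\le\Delta$, Lemma 11(a) and the unimodality of $de^{-d^2/8}$ give

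$$F(d)\ge c\min\big(1,\Delta e^{-\Delta^2/8}\big)>2e^{-\Delta^2/8},$$

which is impossible. If $d\le1$, the same lemma gives $d\le Ce^{-\Delta^2/16}\le\zeta^2$. Thus any two good points are either within $\zeta^2$ of each other or more than $\Delta$ apart.

Choose a maximal $\Delta$-separated subset of the good points, and extend it to a maximal $\Delta$-separated set $\mathcal A_w$ in $\mathbb R^m$. Let $A$ be a point of $\mathcal A_W$ nearest to $X_1$. Then $|A-X_1|\le\zeta^2$ on $\Gamma$, and $|A-X_1|\le\Delta$ always. Hence

$$\epsilon:=\mathbb E|A-X_1|^2\le\zeta^4+D^2\zeta^2 .$$

The Gaussian maximum-entropy bound gives $I(X_1;Y|A,W)\le\epsilon/2$, so

$$I(X_1;Y|W)\le H(A|W)+\epsilon/2 .$$

Next, bound $H(A|W,Y)$ by the cross-entropy with the law on $\mathcal A_W$ proportional to $e^{-|a-g_W(Y)|^2}$. Lemma 12(a) gives

$$H(A|W,Y)\le\mathbb E|A-g_W(Y)|^2+Ce^{-\Delta^2/4}\le2\epsilon+2e^{-D^2/8}+Ce^{-\Delta^2/4}.$$

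Combine these two bounds with (5) and $I(X_0;A,W)\le I(X_0;W,Y)+H(A|W,Y)$. The error terms sum to less than $\zeta$ for large $D$, which proves (6). ∎

The resulting $\Delta$-pair has power at most $(\sqrt P+\sqrt\zeta)^2$. We will also use that any pair of power at most $P'$ satisfies

$$I(X_0;A,W)\ge h(X_0)-h(X_0-A)\ge\frac m2\log\frac Q{P'} . \tag{7}$$

### B. Converse of Theorem 5

Suppose that $m\,\mathsf{MMSE}_m(P)/N<e^{-D^2/(8N)}$ along a sequence $N\to0$. Apply Lemma 16 with $D/\sqrt N$ in place of $D$, and scale back. We obtain $\sqrt{1-\theta}\,D$-pairs with power at most $P+o(1)$ and margin at least $-o(1)$. By mixing, $\Delta^\star(P')\ge\sqrt{1-\theta}\,D$ for every $P'>P$. Letting $\theta\to0$ proves the bound on the upper limit. The monotone function $\Delta^\star$ has at most countably many discontinuities.

For finiteness, use the cross-entropy bound with weights $e^{-|a|^2/\Delta}$. Lemma 12(a) gives

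$$H(A|W)\le\mathbb E|A|^2/\Delta+Ce^{-\Delta/4}.$$

At bounded power, this tends to zero as $\Delta\to\infty$. By (7), a nonnegative margin is then impossible when $P<Q$.

Finally, let $m=1$ and $P<Q/16$. Consider a $\Delta$-pair of power less than $P$ and nonnegative margin, and put $v=\mathbb EA^2$. Then $v\ge(\sqrt Q-\sqrt P)^2\ge9P$. By Lemma 12(b),

$$H(A|W)\le\tfrac12\log(2\pi ev)+\log\big(\vartheta(v/\Delta^2)/\Delta\big).$$

On the other hand,

$$I(X_0;A)\ge\frac12\log\frac{Q}{\min_b\mathbb E(X_0-bA)^2}=\frac12\log\frac{v}{\min_b\mathbb E(A-bX_0)^2}\ge\frac12\log\frac vP .$$

Therefore $\Delta\le\Delta_0\,\vartheta(9P/\Delta^2)$. This fails at $\Delta=(1+7\cdot10^{-5})\Delta_0$, where $2\pi^2\cdot9P/\Delta^2>10.39$ and $\vartheta<1+6.2\cdot10^{-5}$. A pair with larger separation is also a pair with this separation, so the stated bound follows. ∎

### C. Converse of Theorem 6

Suppose that $m\,\mathsf{MMSE}_m(P)<e^{-bP}$ along the given sequence, with $b>0$ fixed. Apply Lemma 16 with $D^2=8bP$. The pair has $\Delta^2=8(1-\theta)bP$, power at most $P'=(1+o(1))P$, and margin at least $-o(1)$.

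Fix $K$ and tile $\mathbb R^m$ by cubes of side $K\Delta$. Let $\tilde X$ be uniform on the cube containing $A$. Each cube contains at most $M(K)$ points of a constellation, so

$$H(A|W)\le\log M(K)+h(\tilde X)-m\log(K\Delta),$$

where

$$h(\tilde X)\le\frac m2\log\Big(2\pi e\big(\sqrt Q+\sqrt{P'}+K\Delta\big)^2\Big).$$

Together with (6), (7) and $P/Q\to0$, this gives

$$\Delta^2\le(1+o(1))\,2\pi eP\,M(K)^{2/m}/K^2 .$$

Let $K\to\infty$ and $\theta\to0$. We obtain $b\le\pi e\,\delta_m^{2/m}$. ∎

### D. An entropy inequality for the gaps

Let $m=1$, and consider the output of Lemma 16 with $\Delta\le\Delta_0$. Put $W'=(W,\mathbf 1_\Gamma)$. Given $W'$, list $\mathcal A_W$ in increasing order as $(a_i)_{i\in\mathbb Z}$, and set

$$L_i=a_{i+1}-a_i,\qquad p_i=\mathbb P(A=a_i|W'),\qquad\xi_i=\tfrac12\log(p_{i+1}/p_i).$$

Maximality gives $\Delta\le L_i<2\Delta$.

Select one of the two gaps adjacent to $A$ by a fair coin. Given $W'$, gap $i$ is selected with probability $\bar p_i=(p_i+p_{i+1})/2$. Write $(L,\xi)$ for the parameters of the selected gap. Define

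$$\beta(\xi)=\xi\tanh\xi-\log\cosh\xi,\qquad\beta(\pm\infty)=\log2 .$$

Given $W'$ and the selected gap, the entropy of $A$ is $\log2-\beta(\xi)$.

**Lemma 17.** For large $P$,

$$\mathbb E\big[\log L+\beta(\xi)\big]\le h(X_0|A,W)+C\big(\sqrt{P/Q}+\sqrt\zeta\big).$$

*Proof.* By the chain rule, the selected gap has conditional entropy $H(A|W')+\mathbb E\beta(\xi)$. If $\tilde X$ is uniform on that gap, then

$$h(\tilde X|W')=H(A|W')+\mathbb E\big[\log L+\beta(\xi)\big].$$

Since $\mathbb E(\tilde X-X_0)^2\le CP$, the left side is at most $h(X_0)+C\sqrt{P/Q}$. Moreover, (6) and $H(\mathbf 1_\Gamma)\le C\sqrt\zeta$ give

$$H(A|W')\ge h(X_0)-h(X_0|A,W)-C\sqrt\zeta .\qquad∎$$

### E. Converse of Theorem 3

Take any $S>\mathsf{MMSE}(P)$. Set $\theta=0.1$ and $D^2=0.9\Delta_0^2$. If $S>e^{-D^2/8}$, then $S\ge F(\Delta_0)$ for large $P$, and there is nothing to prove. Otherwise, Lemma 16 applies with $\Delta=0.9\Delta_0$ and $\zeta=e^{-cP}$.

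*Step 1: each gap contributes a two-point error.* Fix a value of $W'$ on which $\Gamma$ holds. For $y\in(a_i,a_{i+1})$, put

$$u_i=p_i\phi(y-a_i),\qquad v_i=p_{i+1}\phi(y-a_{i+1}).$$

If $x$ is within $\zeta$ of an endpoint $a$ of this gap, then

$$\phi(y-x)\ge e^{-3\Delta\zeta}\phi(y-a),\qquad|g_W(y)-x|\ge(|g_W(y)-a|-\zeta)_+ .$$

For each $y$, keep only the contributions of the two endpoints. Apply (3) with their distance reduced to $L_i-2\zeta$. This gives

$$\mathbb E\big[(X_1-g_W(Y))^2\,\big|\,W'\big]\ge(1-C\Delta\zeta)\sum_iL_i^2\int_{a_i}^{a_{i+1}}\frac{u_iv_i}{u_i+v_i}\,dy. \tag{8}$$

The integrand is at most $\min(u_i,v_i)$. Extending all the integrals to $\mathbb R$ therefore adds at most $4\Delta^2e^{-\Delta^2/2}\le F(1.2\Delta_0)$ to the sum.

*Step 2: unequal probabilities do not help.* Suppose that $\xi_i$ is finite. Center $y$ at the midpoint of the gap and shift it by $2\xi_i/L_i$. By symmetry of the resulting integral,

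$$
\begin{aligned}
L_i^2\int_{\mathbb R}\frac{u_iv_i}{u_i+v_i}\,dy
&=\frac{\bar p_iL_i^2e^{-L_i^2/8}\,e^{-2\xi_i^2/L_i^2}}{\cosh\xi_i}\int\frac{\phi(t)\cosh(2\xi_it/L_i)}{2\cosh(L_it/2)}\,dt\\
&\ge\bar p_i\,F(L_i)\,\frac{e^{-2\xi_i^2/L_i^2}}{\cosh\xi_i}.
\end{aligned}
$$

If $|\xi_i|\le1$, this is at least $\bar p_iF(L_i)e^{-\xi_i^2}$. Since $\beta'(\xi)=\xi/\cosh^2\xi$, we have $\beta(\xi_i)\ge\xi_i^2/5$. For large $P$, Lemma 11(b) gives $\psi'\le-5$ on $[\log\Delta,\infty)$. Hence

$$F(L_i)e^{-\xi_i^2}\ge F\big(L_ie^{\beta(\xi_i)}\big).$$

If $1<|\xi_i|\le\infty$, then $\beta(\xi_i)>0.3$, so $F(L_ie^{\beta(\xi_i)})\le F(1.2\Delta_0)$. In both cases,

$$L_i^2\int_{\mathbb R}\frac{u_iv_i}{u_i+v_i}\,dy\ge\bar p_i\Big(F\big(L_ie^{\beta(\xi_i)}\big)-F(1.2\Delta_0)\Big). \tag{9}$$

Averaging (8) and (9) over $W'$ yields

$$S\ge\mathbb P(\Gamma)(1-C\Delta\zeta)\Big(\mathbb E\big[F(Le^{\beta(\xi)})\,\big|\,\Gamma\big]-2F(1.2\Delta_0)\Big). \tag{10}$$

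*Step 3: convexity.* The power bound gives $h(X_0|A,W)\le\log\Delta_0+\sqrt\zeta$. The variable $\log L+\beta(\xi)$ lies in an interval of length $\log4$, so conditioning on $\Gamma$ changes its mean by at most $\zeta\log4$. Lemma 17 now gives

$$\mathbb E\big[\log L+\beta(\xi)\,\big|\,\Gamma\big]\le\log\Delta_0+\rho,\qquad\rho=C\big(\sqrt{P/Q}+\sqrt\zeta\big).$$

Take the constant in the hypotheses of Theorem 3 large enough that $\rho\le0.05$. By Lemma 11(b) and Jensen's inequality,

$$\mathbb E\big[F(Le^{\beta(\xi)})\,\big|\,\Gamma\big]\ge F(\Delta_0e^\rho)\ge F(\Delta_0)e^{-CP\rho}.$$

Also, $F(1.2\Delta_0)\le e^{-cP}F(\Delta_0e^\rho)$. Substituting in (10) gives

$$S\ge F(\Delta_0)\exp\big(-Ce^{-cP}-CP\sqrt{P/Q}\big).$$

Let $S$ decrease to $\mathsf{MMSE}(P)$. The asymptotic formula follows from Lemma 11(a). ∎

### F. Proof of Theorem 4

Fix $\theta\in(0,1/4]$. Eventually Lemma 16 applies with $D^2=(1-\theta)\Delta_0^2$, so that $\Delta=(1-\theta)\Delta_0$ and $\zeta\to0$. This gives the first assertion.

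Let $\mathcal D$ be the relative entropy in the third assertion. Then

$$\mathcal D=\tfrac12\log(2\pi P)+\frac{\mathbb E(A-X_0)^2}{2P}-h(X_0|A,W)\le\log\Delta_0-h(X_0|A,W)+o(1).$$

Lemma 17 and $\beta\ge0$ give $\mathbb E\log(L/\Delta_0)+\mathcal D\le o(1)$. Since $L\ge(1-\theta)\Delta_0$,

$$\mathbb E|\log(L/\Delta_0)|+\mathcal D\le2\log\frac1{1-\theta}+o(1).$$

Let $\theta\to0$ sufficiently slowly along the sequence. Each of the two adjacent gaps is selected with probability $1/2$, so the remaining assertions follow. ∎

## Appendix D: Proofs of Proposition 9 and Corollary 10

*Proposition 9.* Round $X_0$ to a coset of $\Delta\mathbb Z$, with $\Delta^2=12P$. The power averaged over all cosets is $P$, so some coset has power at most $P$. By (4), its estimation cost is at most $\sum_jF(j\Delta)=e^{-(3/2+o(1))P}$.

Conversely, suppose that $\mathsf{MMSE}_{\mathsf c}(P)<e^{-bP}$, and apply Lemma 16 with $D^2=8bP$. With a causal encoder, $W$ is independent of $X_0$. By Lemma 12(b),

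$$\mathbb P\big(\operatorname{dist}(X_0,\mathcal A_W)\le r\big)\le2r\mu,\qquad\mu=\vartheta(Q/\Delta^2)/\Delta=(1+o(1))/\Delta .$$

Consequently,

$$(1+o(1))P\ge\mathbb E(A-X_0)^2\ge\int_0^{1/(2\mu)}2r(1-2r\mu)\,dr=\frac1{12\mu^2}.$$

Thus $8(1-\theta)b\le12$. Let $\theta\to0$. ∎

*Corollary 10.* Put $b=\pi e/4$. Theorem 3 and the monotonicity of $\mathsf{MMSE}$ restrict the minimization to $P=(1+o(1))\ell/b$. In this range,

$$\mathsf{MMSE}(P)=(1+o(1))Be^{-bP},\qquad B=2\sqrt{\pi\ell}.$$

The minimum of $k^2P+Be^{-bP}$ is $(k^2/b)\big(\log(bB/k^2)+1\big)$, which gives the stated expression. ∎
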